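\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tw}{\mathcal{T}}

\begin{document}

\title[Dirac eigenvalues of contact metric manifolds]{Sharp eigenvalue estimates for the Dirac operator on contact metric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C27; Secondary 53C25, 53D10, 58J50}

\begin{abstract}
Let $M^{2m+1}$ be a closed contact metric spin manifold whose scalar curvature is at least that of the unit sphere. We prove that every eigenvalue of the Riemannian Dirac operator satisfies
$(|\lambda|+\frac12)^2\geq\frac{m+1}{4m}(\Scal_{\min}+2m)$.
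No integrability condition is needed, and the Reeb field need not be Killing. For odd $m$ the bound is sharp for every such value of $\Scal_{\min}$. On Sasakian manifolds we extend it to $\Scal_{\min}>-2m$ and improve it for even $m$. This gives, in every dimension, the optimal scalar curvature bound that excludes harmonic spinors on a Sasakian manifold. In the ranges where sharpness is proved, the simply connected non-Einstein limiting manifolds are Berger spheres and deformed $3$-Sasakian manifolds of dimension $8k+7$.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian spin manifold $M^n$, the eigenvalues of the Dirac operator $D$ satisfy Friedrich's inequality $\lambda^2\geq\frac{n}{4(n-1)}\Scal_{\min}$ \cite{F80}. Equality forces the metric to be Einstein, and special geometries obey stronger inequalities. The optimal ones are known for K\"ahler manifolds \cite{Kir86}, \cite{Kir90} and for quaternionic K\"ahler manifolds \cite{KSW}. The corresponding problem for contact metrics has two additional difficulties. The class is not invariant under scaling, so one has to find a function of $\Scal_{\min}$ rather than a constant. Moreover, $D^2$ does not preserve the natural splitting of the spinor bundle.

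The closest earlier results are due to E.\,C.~Kim and concern Sasakian manifolds. He obtained the sharp bound in dimension $3$ \cite{Kim10}. The estimate in \cite[Prop.~3.5]{Kim09} holds in all dimensions but involves the first eigenvalue of a second operator, and the determination of the first eigenspinors in higher dimensions is left open there. Sasakian twistor spinors and further improvements of Friedrich's inequality appear in \cite{Kim14}. In \cite{Kim16} an estimate is proved in dimension $2m+1$, $m$ even, for $\eta$-Einstein metrics, and without this assumption in dimension $5$. For general contact metrics we know of no earlier improvement of Friedrich's inequality in terms of the scalar curvature alone.

In this paper we prove such an estimate for all contact metrics. Throughout, $M$ is closed, connected and spin, of dimension $n=2m+1\geq3$, and
\[
N:=m+1,\qquad t:=\frac{\Scal_{\min}+2m}{4m(m+1)} .
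\]
The unit sphere has $t=1$. Our main result, Theorem \ref{thm-contact}, says that on every contact metric manifold with $t\geq1$
\begin{equation}\label{main}
|\lambda|\ \geq\ N\sqrt t-\frac12\ =\ \sqrt{\frac{m+1}{4m}\,(\Scal_{\min}+2m)}-\frac12 .
\end{equation}
Equivalently,
\[
\lambda^2\ \geq\ \frac{n}{4(n-1)}\,\Scal_{\min}+\frac{m+1}{2}\,\big(\sqrt t-1\big)^2 .
\]
For odd $m$, equality holds on a Berger sphere for every $t\geq 1$. If $t>1$, equality forces the structure to be Sasakian. On Sasakian manifolds we obtain $|\lambda|\geq\Lambda_m(t)$ for all $t>0$, where $t_*:=\frac{3m+1}{m-1}$ and
\begin{equation}\label{Lambda}
\Lambda_m(t)+\frac12\ :=\
\begin{cases}
N\sqrt t & m\text{ odd},\\[1mm]
\sqrt{N^2t+\frac14(t-1)^2} & m\text{ even},\ t\leq t_*,\\[2mm]
\sqrt{N^2t+\frac14(t-1)^2-\frac14(t-t_*)^2} & m\text{ even},\ t\geq t_* .
\end{cases}
\end{equation}
See Theorem \ref{thm-sasaki}. The bounds in the first two lines are attained whenever they are non-negative. The third is optimal up to an error $O(t^{-1/2})$. For even $m$ we do not determine the exact optimum when $t>t_*$, nor that for non-Sasakian structures. We have not been able to compare our constants with those of \cite{Kim14}, \cite{Kim16}, and we claim no priority for the Sasakian cases covered by Kim's papers.

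The use of modified spinor connections goes back to \cite{F80}. Agricola, Friedrich and Kassuba \cite{AFK} deform the spinor connection by a polynomial in a torsion form $T$ and optimize the parameters in the eigenbundles of $T$. They apply this to the operator $D+T/4$ on Sasakian $5$-manifolds, where $T=\eta\wedge d\eta$. We use these eigenbundles too, together with the contact version of the K\"ahlerian twistor operator \cite{Kir90}, \cite{Hij}. For a general contact metric the eigenbundles cannot be treated one at a time. We therefore conjugate the spinor connection by polynomials in $d\eta$ and average the resulting integral formulas, with weights depending on $\lambda$. The tensors that measure the failure of the Sasakian condition then occur only inside squares.

Section \ref{sec-SL} contains the integral formulas. Sections \ref{sec-contact} and \ref{sec-sasaki} treat contact metric and Sasakian manifolds, respectively. The limiting manifolds and examples are discussed in Section \ref{sec-limit}.

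\section{Schr\"odinger-Lichnerowicz formulas for the rotated connections}\label{sec-SL}

Let $(M,g,\xi,\eta,J)$ be a contact metric manifold. Thus $\eta=g(\xi,\cdot)$ has length one, $J\xi=0$, $J$ is an orthogonal complex structure on $H=\ker\eta$, and $d\eta=2\omega$ with $\omega=g(J\cdot,\cdot)$. The Levi-Civita connection satisfies (see \cite[Ch.~6, 7]{Blair}, where $\phi=-J$)
\[
\nabla_\xi\xi=0,\qquad \nabla_\xi J=0,\qquad \nabla_X\xi=JX+hX,\qquad \Ric(\xi,\xi)=2m-|h|^2 ,
\]
for a symmetric endomorphism $h$ of $H$ that anticommutes with $J$. The letters $X,Y,Z$ will denote horizontal vectors. The tensor $F(X,Y,Z)=g((\nabla_XJ)Y,Z)$ is a form of type $(2,0)+(0,2)$ in $Y,Z$. Its cyclic sum vanishes since $d\omega=0$. It follows that $F$ has type $(3,0)+(0,3)$. The structure is \emph{$K$-contact} if $h=0$, and \emph{Sasakian} if $h=0$ and $F=0$. The formulas
\[
\nabla^c\xi=0,\qquad \nabla^c_\xi Y=\nabla_\xi Y-JY,\qquad \nabla^c_XY=(\nabla_XY)^H-\tfrac12J(\nabla_XJ)Y
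\]
define a metric connection preserving $J$. Let $e_1,\dots,e_{2m}$ be an orthonormal frame of $H$. On the spinor bundle $\Sigma$ we have
\begin{equation}\label{conn}
\nabla_\xi=\nabla^c_\xi+\tfrac12\,\omega,\qquad
\nabla_X=\nabla^c_X+\tfrac12\,\xi\cdot(JX+hX)+f_X ,
\end{equation}
where $\omega=\frac12\sum_ae_a\cdot Je_a$ and $f_X=-\frac18\sum_{b,c}F(X,e_b,Je_c)\,e_b\cdot e_c$.

The spinor bundle has a $\nabla^c$-parallel splitting $\Sigma=\Sigma_0\oplus\dots\oplus\Sigma_m$ (see \cite{FK}). On $\Sigma_s$, the symmetric endomorphisms $i\omega$ and $E:=i\xi$ act by the numbers
\[
j_s=m-2s\qquad\text{and}\qquad \varepsilon_s=\pm1,\quad \varepsilon_{s+1}=-\varepsilon_s .
\]
Reversing the sign of Clifford multiplication reverses the signs of $D$ and of all $\varepsilon_s$. We allow both choices. The vectors $X^\pm=\frac12(X\mp iJX)$ map $\Sigma_s$ to $\Sigma_{s\pm1}$, and on $\Sigma_s$
\begin{equation}\label{alg}
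\sum_ae_a^+\cdot e_a^-=-2s,\qquad \sum_ae_a^-\cdot e_a^+=-2(m-s),\qquad \sum_ae_a^\pm\cdot e_a^\pm=0 .
\end{equation}
We introduce the operators
\[
A=\sum_ae_a^+\cdot\nabla^c_{e_a},\qquad B=\sum_ae_a^-\cdot\nabla^c_{e_a},\qquad K=-i\nabla^c_\xi ,
\]
which change the degree $s$ by $1$, $-1$ and $0$. The next statement is standard in contact spin geometry (compare \cite{Petit}); we prove it to fix the signs.

\begin{prop}\label{prop-D}
On sections of $\Sigma_s$,
\begin{gather*}
\sum_ae_a^+\cdot\nabla_{e_a}=A-s\,\varepsilon_s,\qquad
\sum_ae_a^-\cdot\nabla_{e_a}=B+(m-s)\,\varepsilon_s,\\
\xi\cdot\nabla_\xi=\varepsilon_s\big(K-\tfrac12j_s\big),\qquad
D=A+B+\varepsilon_s\big(K+\tfrac12j_s\big).
\end{gather*}
The operator $K$ is symmetric and $B$ is the formal adjoint of $A$.
\end{prop}

\begin{proof}
Vectors of the same type anticommute in the Clifford algebra. The tensor $h$ is symmetric of type $(2,0)+(0,2)$, and the skew-symmetrization of both pure components of $F$ vanishes. Hence
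\begin{equation}\label{traces}
\sum_ae_a^\pm\cdot he_a=0,\qquad \sum_ae_a^\pm\cdot f_{e_a}=0 .
\end{equation}
From $JX=i(X^+-X^-)$ and \eqref{alg} we get $\sum e_a^+\cdot Je_a=2is$ and $\sum e_a^-\cdot Je_a=-2i(m-s)$. The first three formulas now follow from \eqref{conn}, and the fourth is their sum. For the last assertion, compare degrees in $D=D^*$.
\end{proof}

It is convenient to regroup $A$ and $B$. With $T=\eta\wedge d\eta$, put
\[
L=1-\tfrac12T,\qquad P=\frac{1+E}2A+\frac{1-E}2B,\qquad Q=\frac{1-E}2A+\frac{1+E}2B .
\]
The endomorphism $L$ acts on $\Sigma_s$ by $1+\varepsilon_sj_s$. Since $E$ anticommutes with $A$ and $B$, the operators $P$ and $Q$ are symmetric. The bundles $\Sigma_s$ and $\Sigma_{s+1}$ are linked by $P$ if $\varepsilon_s=-1$, and by $Q$ if $\varepsilon_s=1$. As $j_{s+1}=j_s-2$, we have $PL=-LP$ and $Q(L-2)=-(L-2)Q$. Writing $(\cdot,\cdot)$ for the real part of the $L^2$-product, we obtain for every spinor field $\varphi$
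\begin{equation}\label{orth}
(P\varphi,L\varphi)=0,\qquad (Q\varphi,L\varphi)=2(Q\varphi,\varphi).
\end{equation}
The Dirac operator takes the form
\begin{equation}\label{DPQ}
D+\tfrac12=P+Q+EK+\tfrac12L .
\end{equation}

Let $W_+=N-L$ and $W_-=N-2+L$, so that $W_++W_-=2m$. On $\Sigma_s$ the pair $(W_+,W_-)$ equals $(2s,2(m-s))$ if $\varepsilon_s=1$ and $(2(m-s),2s)$ otherwise. For a spinor $\chi$ with no component in $\ker W_\pm$ we set $\|\chi\|_\pm^2=(W_\pm^{-1}\chi,\chi)$. In particular, $\|P\varphi\|_+$ and $\|Q\varphi\|_-$ are always defined. Finally, the \emph{twistor operator} $\Tw:\Gamma(\Sigma)\to\Gamma(H^*\otimes\Sigma)$ is given on $\Gamma(\Sigma_s)$ by
\begin{equation}\label{twistor}
\Tw_X\varphi=\nabla^c_X\varphi+\frac{X^-\cdot A\varphi}{2(s+1)}+\frac{X^+\cdot B\varphi}{2(m-s+1)}+\tfrac12\,\xi\cdot hX\cdot\varphi+f_X\cdot\varphi .
\end{equation}

Let $U_\theta$ act on $\Sigma_s$ by $e^{is\theta}$. It is a unitary polynomial in $\omega$. The following identity is the mean of the Schr\"odinger-Lichnerowicz formulas for the two \emph{rotated connections} $U_{\pm\theta}^{-1}\circ\nabla\circ U_{\pm\theta}$.

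\begin{prop}\label{prop-SL}
For a spinor field $\varphi$ put $p=P\varphi$, $q=Q\varphi$, $y=EK\varphi$ and
\begin{align*}
\Phi_\varphi(c_1,c_2)={}&\|p\|^2+\|q\|^2+2c_2(p,q)+2c_1(p+q,y)\\
&+2\big(y,(L-1)\varphi\big)-\|p\|_+^2-\|q\|_-^2 .
\end{align*}
Then, for every $\theta$,
\[
\Phi_\varphi(\cos\theta,\cos2\theta)=\frac12\|\Tw U_\theta\varphi\|^2+\frac12\|\Tw U_{-\theta}\varphi\|^2+\frac14\int_M(\Scal+2m)|\varphi|^2 .
\]
In particular, the left hand side is at least $mNt\,\|\varphi\|^2$.
\end{prop}

\begin{proof}
Consider the subbundle of $H^*\otimes\Sigma$ formed by the maps $X\mapsto X^-\cdot\chi+X^+\cdot\chi'$. Its orthogonal complement is the common kernel of the two contractions $\Theta\mapsto\sum e_a^\pm\cdot\Theta(e_a)$. By \eqref{alg} and \eqref{traces}, $\Tw\varphi$ lies in this complement. By \eqref{conn}, $\nabla\varphi|_H-\Tw\varphi$ lies in the subbundle. According to \eqref{alg}, the projection of any $\Theta$ to the subbundle has squared length
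\[
\sum_{s>0}\frac{\big|\big(\sum_ae_a^+\cdot\Theta(e_a)\big)_s\big|^2}{2s}+\sum_{s<m}\frac{\big|\big(\sum_ae_a^-\cdot\Theta(e_a)\big)_s\big|^2}{2(m-s)} .
\]
Hence Proposition \ref{prop-D} gives
\begin{align*}
\|\nabla\varphi\|^2={}&\|\Tw\varphi\|^2+\|p-\tfrac12W_+\varphi\|_+^2+\|q+\tfrac12W_-\varphi\|_-^2+\|y-\tfrac12(L-1)\varphi\|^2\\
={}&\|\Tw\varphi\|^2+\|p\|_+^2+\|q\|_-^2+(q-p,\varphi)+\tfrac m2\|\varphi\|^2+\|y-\tfrac12(L-1)\varphi\|^2 .
\end{align*}
By \eqref{orth} we have $(p+q,(L-1)\varphi)=(q-p,\varphi)$, so \eqref{DPQ} yields
\[
\|D\varphi\|^2=\|p+q\|^2+2(p+q,y)+(q-p,\varphi)+\|y+\tfrac12(L-1)\varphi\|^2 .
\]
Inserting both expressions into $\|D\varphi\|^2=\|\nabla\varphi\|^2+\frac14\int\Scal\,|\varphi|^2$ proves the claim for $\theta=0$.

The endomorphism $U_\theta$ commutes with $E$, $K$ and $L$, while $U_\theta^{-1}PU_\theta=e^{-i\theta E}P$ and $U_\theta^{-1}QU_\theta=e^{i\theta E}Q$. Apply the case $\theta=0$ to $U_\theta\varphi$ and $U_{-\theta}\varphi$ and take the mean. The terms containing $\sin\theta$ or $\sin2\theta$ cancel, and the formula follows.
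\end{proof}

\section{Contact metric manifolds}\label{sec-contact}

The function $\Phi_\varphi$ is affine in $(c_1,c_2)$. The lower bound of Proposition \ref{prop-SL} therefore holds on the triangle with vertices $(1,1)$, $(0,-1)$, $(-1,1)$, which correspond to $\theta=0,\frac\pi2,\pi$. We choose a point of this triangle adapted to the eigenvalue.

\begin{thm}\label{thm-contact}
Let $M^{2m+1}$ be a closed contact metric spin manifold with $\Scal_{\min}\geq2m(2m+1)$. Every eigenvalue $\lambda$ of the Riemannian Dirac operator satisfies
\[
|\lambda|\ \geq\ \sqrt{\frac{m+1}{4m}\,(\Scal_{\min}+2m)}-\frac12 .
\]
\end{thm}

\begin{proof}
Let $D\psi=\lambda\psi$, $\psi\neq0$, and choose the sign of Clifford multiplication so that $\lambda\geq0$. Put $\nu=\lambda+\frac12$. Friedrich's inequality gives $\lambda\geq n/2$, that is, $\nu\geq N$. Define
\[
z=\frac\nu N-1\geq0,\quad \kappa=\frac N\nu\in(0,1],\quad
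\delta_1=\frac z\nu=\frac{1-\kappa}N,\quad \delta_2=\Big(1+\frac1N\Big)\delta_1 .
\]
The point $(1-\delta_1,1-\delta_2)$ has the barycentric coordinates
\begin{equation}\label{weights}
1-\tfrac12\delta_1-\tfrac14\delta_2,\qquad \tfrac12\delta_2,\qquad \tfrac12\delta_1-\tfrac14\delta_2 .
\end{equation}
They are non-negative, and positive if $z>0$. Thus
\begin{equation}\label{key}
mNt\,\|\psi\|^2\ \leq\ \Phi_\psi(1-\delta_1,1-\delta_2)\ =:\ \frac mN\,\nu^2\|\psi\|^2-R .
\end{equation}
It suffices to show $R\geq0$, for then $\nu^2\geq N^2t$.

\smallskip\noindent
\textbf{Step 1: computation of $R$.}
With $p,q,y$ as in Proposition \ref{prop-SL}, put
\[
v=L\psi,\qquad w=y-\tfrac12v,\qquad \gamma=p-(1+z)W_+\psi .
\]
By \eqref{DPQ}, the eigenvalue equation has the two equivalent forms
\begin{equation}\label{eigen}
p+q=\nu\psi-v-w,\qquad \gamma+q+w=zv .
\end{equation}
The relations \eqref{orth} become
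\begin{equation}\label{orth2}
\nu(\psi,v)=(v+w+q,v),\qquad 2(q,\psi)=(q,v).
\end{equation}
Using \eqref{eigen}, and \eqref{orth2} in the first line, we find
\begin{gather*}
\|p+q\|^2+2(p+q,y)+2(y,v-\psi)=\nu^2\|\psi\|^2-\|w\|^2-(v+2q+2w,\psi),\\
\|p\|_+^2=\frac{\nu^2}N\|\psi\|^2+(z^2-1)(v,\psi)-2(1+z)(q+w,\psi)+\|\gamma\|_+^2,\\
2\delta_1(p+q,y)=z(v+2w,\psi)-\delta_1(v+w,v+2w),\\
2\delta_2(p,q)=2z\Big(1+\frac1N\Big)(q,\psi)-2\delta_2(v+w+q,q).
\end{gather*}
The number $\Phi_\psi(1-\delta_1,1-\delta_2)$ is the first line minus the other three, minus $\|q\|_-^2$. The terms of $R$ in which $\psi$ still appears add up to
\[
z(1+z)(v,\psi)+\frac{2z}N(q,\psi)=\frac zN\,(v+w+2q,v),
\]
again by \eqref{orth2}. Therefore
\begin{align*}
R={}&\|\gamma\|_+^2+\|q\|_-^2+\|w\|^2+\frac zN(v+w+2q,v)\\
&-\delta_1(v+w,v+2w)-2\delta_2(v+w+q,q).
\end{align*}
Now eliminate $v$ by means of $zv=\gamma+q+w$. This is possible because $\delta_1=\kappa z/N$ and $z/N-\delta_1=\kappa z^2/N$. In the terms without $v$ use $\delta_1=(1-\kappa)/N$. The result is $R=(1-\kappa)R_0+\kappa R_1$, where
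\begin{align*}
R_0={}&\|\gamma\|_+^2+\|q\|_-^2+\frac mN\|w\|^2+\frac1N\Big(\gamma+\frac{m-1}Nq,\,w\Big)+\frac2N(\gamma,q)-\frac2{N^2}\|q\|^2,\\
R_1={}&\|\gamma\|_+^2+\|q\|_-^2+\frac mN\|w\|^2+\frac1N\|\gamma+q\|^2-\frac2{N^2}(\gamma+q+w,q).
\end{align*}

\smallskip\noindent
\textbf{Step 2: positivity.}
Since $W_++W_-=2m$, the Cauchy-Schwarz inequality in each $\Sigma_s$ gives $\|\gamma\|_+^2+\|q\|_-^2\geq\frac1{2m}\|\gamma-q\|^2$. For $\zeta=\gamma+\frac{m-1}Nq$ we have
\[
\frac1{2m}\|\gamma-q\|^2+\frac2N(\gamma,q)-\frac2{N^2}\|q\|^2=\frac1{2m}\|\zeta\|^2 .
\]
Consequently
\[
R_0\ \geq\ \frac1{2m}\|\zeta\|^2+\frac1N(\zeta,w)+\frac mN\|w\|^2\ \geq\ 0,
\]
the discriminant being $N^{-2}-2N^{-1}<0$. Completing squares in $R_1$ gives
\[
R_1=\|\gamma\|_+^2+\frac mN\Big\|w-\frac q{mN}\Big\|^2+\frac1N\Big\|\gamma+\frac mNq\Big\|^2+\|q\|_-^2-\frac{\|q\|^2}{mN^2} .
\]
Here $\|q\|_-^2\geq\frac1{2m}\|q\|^2$ and $N^2\geq4$. Hence $R\geq0$, with equality only if $\gamma=q=w=0$.
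\end{proof}

The limiting cases in this paper all lead to one system of equations. Let $0\leq r\leq m-1$ and $\ell=m-1-2r$. We call $(\alpha,\beta)\in\Gamma(\Sigma_r)\oplus\Gamma(\Sigma_{r+1})$ a \emph{limiting pair of index $\ell$} if it is not zero and
\begin{equation}\label{pair}
\begin{gathered}
\nabla^c_X\alpha=-\sqrt t\,X^-\cdot\beta,\qquad \nabla^c_X\beta=-\sqrt t\,X^+\cdot\alpha,\\
K\alpha=\tfrac12t\ell\,\alpha,\qquad K\beta=\tfrac12t\ell\,\beta,\qquad f_X\cdot\alpha=f_X\cdot\beta=0 .
\end{gathered}
\end{equation}
Such a pair is parallel for a connection on $\Sigma_r\oplus\Sigma_{r+1}$, so it vanishes nowhere.

\begin{prop}\label{prop-eq-contact}
If $t>1$ and equality holds in Theorem \ref{thm-contact}, then $m$ is odd, $M$ is $K$-contact, and there is a limiting pair of index $0$.
\end{prop}

\begin{proof}
We have $\nu=N\sqrt t$, $z>0$, $R=0$ and equality in \eqref{key}. Thus $\gamma=q=w=0$, and $v=0$ by \eqref{eigen}. The equation $L\psi=0$ means that $m=2r+1$, $\varepsilon_r=-1$ and $\psi=\alpha+\beta\in\Gamma(\Sigma_r\oplus\Sigma_{r+1})$. From $y=q=0$ and $p=\nu\psi$ we get
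\[
K\alpha=K\beta=0,\qquad B\alpha=A\beta=0,\qquad A\alpha=\nu\beta,\qquad B\beta=\nu\alpha .
\]
The weights \eqref{weights} are positive, so $\Tw\psi=\Tw U_\pi\psi=0$. Hence $\Tw\alpha=\Tw\beta=0$. The first three terms of \eqref{twistor} have degree $s$, the fourth has degrees $s\pm1$, and the fifth has degrees $s\pm2$. These three parts vanish separately. This gives \eqref{pair} and $hX\cdot\psi=0$. Since $\psi$ has no zeros, $h=0$.
\end{proof}

\begin{exa}
The curvature assumption of Theorem \ref{thm-contact} cannot simply be dropped. The form $\eta=\cos(2x_3)\,dx_1+\sin(2x_3)\,dx_2$ makes the flat torus $\mathbb R^3/\pi\mathbb Z^3$ a contact metric manifold with $t=\frac14$. It has parallel spinors, whereas \eqref{main} would give $|\lambda|\geq\frac12$.
\end{exa}

\section{Sasakian manifolds}\label{sec-sasaki}

Now let $M$ be Sasakian with $t>0$. Then $\nabla^c$ is locally the pull-back of the Levi-Civita connection of the transverse K\"ahler metric. Its curvature and its torsion $d\eta\otimes\xi$ have type $(1,1)$, so $A^2=B^2=0$. By \eqref{conn}, $iK$ is the spinorial Lie derivative along $\xi$, whose flow preserves the structure. Hence $K$ commutes with $A$ and $B$. It follows that the symmetric operators $K$ and $\square=AB+BA$ commute with each other, with $A$, $B$, $D$, and with the projections to the $\Sigma_s$. Every eigenvalue of $D$ therefore occurs in one of the spaces
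\[
V_{k,\mu}=\{\varphi\in\Gamma(\Sigma):\ K\varphi=k\varphi,\ \square\varphi=\mu^2\varphi\},\qquad k\in\mathbb R,\quad\mu\geq0 .
\]
The resulting division of the spectrum into two types is known; see \cite{B96} for Berger spheres, \cite{Sav} for circle bundles, and \cite{Kim14}. For $\varphi\in V_{k,\mu}$ of pure degree $s$, Proposition \ref{prop-SL} gives
\begin{equation}\label{pure}
\frac{2s+1}{2s+2}\|A\varphi\|^2+\frac{2(m-s)+1}{2(m-s)+2}\|B\varphi\|^2+2j_sk\|\varphi\|^2\ \geq\ \|\Tw\varphi\|^2+mNt\|\varphi\|^2 .
\end{equation}

\subsection{The estimate for $\mu=0$}

\begin{prop}\label{prop-mu0}
Every eigenvalue $\lambda$ of $D$ on $V_{k,0}$ satisfies
\[
\big(|\lambda|+\tfrac12\big)^2\ \geq\ N^2t+\tfrac14(t-1)^2 ,
\]
and the inequality is strict if $t\neq1$.
\end{prop}

\begin{proof}
The operators $A$ and $B$ vanish on $V_{k,0}$. Hence $\lambda=\varepsilon_s(k+j_s/2)$ for some $s$, and $2j_sk\geq mNt>0$ by \eqref{pure}. With $j=|j_s|\in[1,m]$ we get $2|\lambda|+1\geq mNt/j+j+1$. Now
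\begin{align*}
&\Big(\frac{mNt}j+j+1\Big)^2-4N^2t-(t-1)^2\\
&\quad=\Big(\frac{m^2N^2}{j^2}-1\Big)t^2+j(j+2)+2t\Big[mN\Big(1+\frac1j\Big)-2N^2+1\Big]\\
&\quad\geq2t\bigg[\sqrt{m^2N^2\Big(1+\frac2j\Big)-j(j+2)}+mN\Big(1+\frac1j\Big)-2N^2+1\bigg].
\end{align*}
The last bracket is strictly decreasing in $j$ and vanishes at $j=m$. For $j=m$ the first line equals $(N^2-1)(t-1)^2$.
\end{proof}

\subsection{The estimate for $\mu>0$}

Let $V_s'$ and $V_s''$ be the kernels of $B$ and $A$ in $V_{k,\mu}\cap\Gamma(\Sigma_s)$. Since $\mu^2\varphi=BA\varphi+AB\varphi$, the space $V_{k,\mu}$ is the direct sum of the $D$-invariant subspaces $V_r'\oplus V_{r+1}''$, $0\leq r\leq m-1$, and $A$ maps $V_r'$ isomorphically onto $V_{r+1}''$. Fix $r$ with $V_r'\neq0$ and put $\ell=m-1-2r$. For $0\neq\alpha\in V_r'$ and $\beta=A\alpha/\mu$, the operator $D$ acts on the span of $\alpha,\beta$ by the matrix
\[
\frac{\varepsilon_r}2+\begin{pmatrix}\varepsilon_r(k+\ell/2)&\mu\\ \mu&-\varepsilon_r(k+\ell/2)\end{pmatrix}.
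\]
Thus its eigenvalues on $V_r'\oplus V_{r+1}''$ are
\begin{equation}\label{block}
\lambda=\frac{\varepsilon_r}2\pm\nu,\qquad \nu:=\sqrt{(k+\ell/2)^2+\mu^2},
\end{equation}
and $|\lambda|\geq\nu-\frac12$.

\begin{prop}\label{prop-mu}
We have $\nu\geq\Lambda_m(t)+\frac12$. Suppose that equality holds, that $t\neq1$, and that $t\leq t_*$ if $m$ is even. Then $|\ell|\leq1$ and there is a limiting pair of index $\ell$.
\end{prop}

\begin{proof}
Applied to $\alpha$ and to $\beta$, inequality \eqref{pure} gives
\begin{equation}\label{two}
\frac{m-\ell}{N-\ell}\,\mu^2+2(\ell+1)k\geq mNt,\qquad
\frac{m+\ell}{N+\ell}\,\mu^2+2(\ell-1)k\geq mNt .
\end{equation}
Put $\tau=(t-1)/2$ and define $x,\Delta$ by
\[
k=\tfrac12t\ell+x,\qquad \mu^2=t(N^2-\ell^2)-2\ell x+\Delta .
\]
Then \eqref{block} and \eqref{two} turn into
\[
\nu^2=N^2t+(\ell\tau+x)^2+\Delta,\qquad
\Delta\ \geq\ 2N\max\Big\{\frac{-x}{m-\ell},\frac x{m+\ell}\Big\}\ \geq\ 0 .
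\]

\noindent
\textbf{Case 1:} $m$ is odd. We read off $\nu^2\geq N^2t$. Equality implies $\Delta=x=0$, and $\ell=0$ if $t\neq1$.

\noindent
\textbf{Case 2:} $m$ is even. Then $\ell$ is odd. The last display is invariant under $(\ell,x)\mapsto(-\ell,-x)$, so we may assume $\ell\geq1$. Write $x=\ell x'$ and $c=N/(m-1)$; note that $\tau-c=(t-t_*)/2$. Since $N\ell/(m-\ell)\geq c$ and $N\ell/(m+\ell)\geq1$, we obtain
\[
\nu^2-N^2t\ \geq\ (\tau+x')^2+2\max\{-cx',x'\}.
\]
If $t\geq t_*$, the right hand side is at least $(\tau+x')^2-2cx'\geq\tau^2-(\tau-c)^2$. If $t\leq t_*$, then $-1<\tau\leq c$, and it is at least $\tau^2+x'^2$. This proves the estimate. For $t\leq t_*$ and $t\neq1$, equality implies $x=0$, and then $\Delta=0$ and $\ell^2=1$.

In both limiting cases, the two inequalities \eqref{two} are equalities. Hence $\Tw\alpha=\Tw\beta=0$, which means
\[
\nabla^c_X\alpha=-\frac\mu{N-\ell}X^-\cdot\beta,\qquad \nabla^c_X\beta=-\frac\mu{N+\ell}X^+\cdot\alpha .
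\]
Since $\mu^2=t(N^2-\ell^2)$ and $k=t\ell/2$, multiplying $\beta$ by $\sqrt{(N+\ell)/(N-\ell)}$ gives a solution of \eqref{pair}.
\end{proof}

Propositions \ref{prop-mu0} and \ref{prop-mu} cover the whole spectrum, so we have proved the following.

\begin{thm}\label{thm-sasaki}
Let $M^{2m+1}$ be a closed Sasakian spin manifold with $\Scal_{\min}>-2m$. Every eigenvalue of the Riemannian Dirac operator satisfies $|\lambda|\geq\Lambda_m(t)$, where $\Lambda_m$ is given by \eqref{Lambda}.
\end{thm}

\section{The limiting manifolds}\label{sec-limit}

For $t=1$ both theorems reduce to Friedrich's inequality. Equality then means that there is a Killing spinor, so $\Ric=2m\,g$ and $h=0$. By the theorem of Boyer and Galicki \cite{BG}, a compact Einstein $K$-contact manifold is Sasakian.

For $t\neq1$ we also reduce the problem to Killing spinors and B\"ar's cone construction \cite{B93}, as Moroianu \cite{Mor} did in the K\"ahler case. We use Tanno's deformation \cite{Tanno} of a $K$-contact structure,
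\begin{equation}\label{tanno}
g'=t\,g+t(t-1)\,\eta\otimes\eta,\qquad \eta'=t\eta,\qquad \xi'=\xi/t,\qquad J'=J .
\end{equation}
It preserves the $K$-contact and Sasakian conditions, and $\Scal'+2m=(\Scal+2m)/t$. We call $(M,g)$ the \emph{$t$-deformation} of $(M,g')$. The $t$-deformation of the unit sphere is the Berger sphere $S_t^{2m+1}$, of scalar curvature $4mNt-2m$.

\begin{thm}\label{thm-limit}
Let $t>0$, $t\neq1$.
\begin{enumerate}
\item Suppose that equality holds in Theorem \ref{thm-contact}, or that it holds in Theorem \ref{thm-sasaki} with $m$ odd or $t\leq t_*$. Then $M$ is Sasakian. Its universal cover is $S_t^{2m+1}$ or, if $n\equiv7\bmod8$, the $t$-deformation of a $3$-Sasakian manifold.
\item Conversely, let $m$ be odd or $t\leq t_*$. Each of the closed simply connected manifolds listed in $(1)$ has a Dirac eigenvalue of absolute value $|\Lambda_m(t)|$.
\end{enumerate}
\end{thm}

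\begin{proof}
On a $K$-contact manifold, $\nabla^c_\xi Y=[\xi,Y]$. By the Koszul formula, $(\nabla_XY)^H$ is unchanged under \eqref{tanno}. Thus $g$ and $g'$ have the same connection $\nabla^c$ and, after the natural identification of the spinor bundles, the same $f_X$. Clifford multiplication by a horizontal vector gets multiplied by $\sqrt t$, and $K'=K/t$. The system \eqref{pair} for $g$ is therefore equivalent to the same system for $g'$ with $t$ replaced by $1$.

(1) By Propositions \ref{prop-eq-contact}, \ref{prop-mu0} and \ref{prop-mu}, $M$ is $K$-contact and has a limiting pair with $|\ell|\leq1$. Reversing the signs of Clifford multiplication and of $\beta$ if necessary, we may assume $\varepsilon_r=-1$. We compute with the metric $g'$ and put $\psi=\alpha+\beta$. By \eqref{conn},
\begin{align*}
\nabla'_X\psi&=-X^-\cdot\beta-X^+\cdot\alpha+\tfrac12(X^+-X^-)\cdot(\alpha-\beta)=-\tfrac12X\cdot\psi,\\
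\nabla'_{\xi'}\psi&=\tfrac i2(\ell-j_r)\alpha+\tfrac i2(\ell-j_{r+1})\beta=-\tfrac12\xi'\cdot\psi .
\end{align*}
So $\psi$ is a Killing spinor. The metric $g'$ is Einstein with positive scalar curvature, hence Sasakian by \cite{BG}, and the universal cover $\widetilde M$ is compact.

The cone $C$ over $(\widetilde M,g')$, with radial coordinate $\rho$, is a simply connected Ricci-flat K\"ahler manifold of complex dimension $N$. Identify $\Sigma$ with the half-spinor bundle of $C$ on which $V\cdot$ corresponds to $\partial_\rho\cdot V\cdot$ for $V\in T\widetilde M$. Killing spinors with Killing number $-\frac12$ then correspond to parallel spinors \cite{B93}. The K\"ahler form of $C$ acts as $\xi'+\omega'$, so it acts on $\psi$ by $-i\ell=i(2(r+1)-N)$. This eigenbundle is $\Lambda^{0,r+1}C$, because the canonical bundle has trivial holonomy. Thus $C$ carries a non-zero parallel $(0,r+1)$-form, where $1\leq r+1\leq N-1$.

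A cone over a compact simply connected manifold is flat or irreducible \cite{Gallot}. If $C$ is flat, $(\widetilde M,g')$ is the standard Sasakian sphere. Otherwise Berger's list leaves the holonomy groups $\mathrm{SU}(N)$ and $\mathrm{Sp}(N/2)$. The first fixes no $(0,r+1)$-form in these degrees. The second occurs exactly in the $3$-Sasakian case, and it fixes such a form if and only if $r+1$ is even. In that case $N$ is even, so $\ell=0$ and $r+1=N/2$. Hence $4$ divides $N$, that is, $n\equiv7\bmod8$.

(2) Choose $r$ with $\ell\in\{0,1\}$. The cone of each listed manifold has a non-zero parallel $(0,r+1)$-form. For one of the two signs of Clifford multiplication, it defines a Killing spinor $\psi$ of $g'$ with Killing number $-\frac12$ and $(\xi'+\omega')\cdot\psi=-i\ell\psi$. The last equation says that $\varepsilon_r=-1$ and $\psi=\alpha+\beta\in\Gamma(\Sigma_r\oplus\Sigma_{r+1})$. Reading the computation in (1) backwards and comparing degrees, we see that $(\alpha,\beta)$ is a limiting pair for $g$. By \eqref{alg},
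\[
A\alpha=\sqrt t\,(N-\ell)\beta,\qquad B\beta=\sqrt t\,(N+\ell)\alpha,\qquad B\alpha=A\beta=0 .
\]
Hence \eqref{block} applies with $k=t\ell/2$ and $\mu^2=t(N^2-\ell^2)$. It gives the eigenvalue
\[
-\tfrac12+\sqrt{N^2t+\tfrac14\ell^2(t-1)^2}\ =\ \Lambda_m(t).\qedhere
\]
\end{proof}

\begin{cor}
A closed Sasakian spin manifold $M^{2m+1}$ has no non-zero harmonic spinors if
\[
\Scal_{\min}>-\frac{m(2m+1)}{m+1}\quad(m\text{ odd}),\qquad
\Scal_{\min}>-2m\quad(m\text{ even}).
\]
Both constants are optimal.
\end{cor}

\begin{proof}
The conditions mean $t>1/(4N^2)$ and $t>0$, respectively, and imply $\Lambda_m(t)>0$. For odd $m$ and $t=1/(4N^2)$, the sphere $S_t^{2m+1}$ has harmonic spinors by Theorem \ref{thm-limit}. These are the examples of Hitchin \cite{Hit} and B\"ar \cite{B96}. For even $m$, take a compact quotient of the Heisenberg group with its left invariant Sasakian structure and the spin structure of a left invariant frame. Its scalar curvature is $-2m$. Left invariant spinors are $\nabla^c$-parallel, and those in $\Sigma_{m/2}$ are harmonic by Proposition \ref{prop-D}.
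\end{proof}

\begin{exa}
Let $m$ be even, and let $M$ be a Sasakian circle bundle over $\mathbb{CP}^{m-1}\times T^2$ with the pulled-back spin structure. By \eqref{tanno}, every $t>0$ occurs. The base is a limiting manifold for Kirchberg's inequality \cite{Kir90}. Its first eigenspinors pull back to a block \eqref{block} with $k=0$, $|\ell|=1$ and $\mu^2=m^2Nt/(m-1)$. Thus $M$ has an eigenvalue with
\[
\big(|\lambda|+\tfrac12\big)^2=\frac{m^2N}{m-1}\,t+\frac14,\qquad\text{while}\qquad
\big(\Lambda_m(t)+\tfrac12\big)^2=\frac{m^2N}{m-1}\,t-\frac{2mN}{(m-1)^2}
\]
for $t\geq t_*$. The third bound in \eqref{Lambda} therefore differs from the optimal one by at most $O(t^{-1/2})$.
\end{exa}

\begin{rem}
For $n\geq5$, the candidates for first eigenspinors proposed in \cite{Kim09} are the $\eta$-Killing spinors of $\eta$-Einstein metrics. They satisfy $|\lambda|+\frac12=N(t+1)/2$ and so never attain our bound when $t\neq1$. The limiting spinors lie in the middle of the splitting of $\Sigma$, as on K\"ahler manifolds.
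\end{rem}

\end{document}
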